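\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Polynomial bounds in Neumann's theorem]{Polynomial bounds in Neumann's theorem\\ on the commuting probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group $G$ with commuting probability $\varepsilon$
has a nilpotent subgroup $H$ of class at most $2$ such that $|G:H|\,|H'| \leq \varepsilon^{-4}$.
With $10$ in place of $4$, the subgroup can be chosen characteristic.
This makes a theorem of P.M.~Neumann polynomial, and is optimal apart from the values of the exponents.
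\end{abstract}

\maketitle

\section{Introduction}

The commuting probability $\cp(G)$ of a finite group $G$ is the proportion of pairs $(x,y) \in G \times G$ with $xy=yx$,
and it is a classical problem to describe the groups in which it is large.
In 1989, P.M.~Neumann \cite{Neumann} gave a qualitative solution.
In the form recorded by Eberhard \cite{Eberhard}, it says that
if $\cp(G) \geq \varepsilon$, then $G$ has a normal subgroup $H$ of class at most $2$
such that $|G:H|$ and $|H'|$ are bounded in terms of $\varepsilon$.
This leaves the question of whether the bounds are polynomial in $1/\varepsilon$.

Polynomial bounds are available in three related situations.
Guralnick and Robinson \cite{GR} showed that the Fitting subgroup has index at most $\varepsilon^{-2}$,
which gives no control on the class.
If all irreducible characters have degree at most $b$, a much stronger condition than $\cp(G) \geq b^{-2}$,
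then Gluck \cite{Gluck} found an abelian subgroup of index polynomial in $b$, and the index $b^8$ was obtained in \cite{CHMN}.
Finally, for groups of class $2$ and prime exponent, a positive answer follows from the linear bound
for the slice rank of a trilinear form in terms of its analytic rank.
That bound is due to Adiprasito, Kazhdan and Ziegler \cite{AKZ} and to Cohen and Moshkovitz \cite{CM},
and Lampert \cite{Lampert} gave an elementary proof.
To our knowledge, the question has remained open in general, even for $p$-groups and even for the index alone.
Here we answer it for all finite groups.

\begin{theorem} \label{thMain}
Every finite group $G$ has a nilpotent subgroup $H$ of class at most $2$ such that
$$ |G:H|\,|H'| \> \leq \> \cp(G)^{-4} . $$
\end{theorem}

\begin{theorem} \label{thChar}
Every finite group $G$ has a characteristic nilpotent subgroup $K$ of class at most $2$ such that
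$$ |G:K|\,|K'| \> \leq \> \cp(G)^{-10} . $$
\end{theorem}

For nilpotent groups we obtain the exponents $3$ and $9$, by elementary arguments.
The general case depends on the classification of the finite simple groups, only through \cite{GR}.
We do not claim that these exponents are the best ones,
but the direct powers of the quaternion group show that none of them can be lowered to $1.47$.
Throughout, groups are finite and $\log$ means $\log_2$.

\section{Proof of Theorem \ref{thMain}}

Let $\ab(G)$ be the largest order of an abelian section of $G$, that is, the maximum of $|H/H'|$ over all $H \leqslant G$.
Our starting point is a lemma of Sabatini, which extends an observation of Thompson \cite{Thompson} on $p$-groups.

\begin{lemma}[Lemma 2 in \cite{Sabatini}] \label{lemSab}
If $H$ has least order among the subgroups of $G$ with $|H/H'|=\ab(G)$,
then $H$ is nilpotent and its class is at most $2$.
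\end{lemma}

Such a subgroup satisfies $|G:H|\,|H'|=|G|/\ab(G)$, so our task is to bound $\ab(G)$ from below.
We do this by the method behind Lemma \ref{lemSab}:
maximize a suitable quantity, and take the smallest object where the maximum is attained.
Let $\E_{x \in G}$ denote the average over $G$, and let $\mu(G)$ be the geometric mean of the class sizes of the elements of $G$, so that
$$ \log \mu(G) \> = \> \E_{x \in G} \log |G:C_G(x)| . $$
Averaging the logarithm of the class size is a device of Leedham-Green, Neumann and Wiegold \cite{LNW}.
The passage to a kernel and a cokernel in the next proof is modelled on the treatment of matrix spaces of bounded rank by Flanders \cite{Flanders}.

\begin{lemma} \label{lemCentral}
Every nilpotent group $G$ has normal subgroups $N \leqslant M$ such that
$M/N$ is central in $G/N$ and $|M/N| \geq |G|/\mu(G)^2$.
\end{lemma}
\begin{proof}
By a normal section we mean a group $S=M/N$, where $N \leqslant M$ are normal subgroups of $G$.
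The group $G$ acts on $S$ by conjugation, and we set
$$ f(S) \> := \> 2 \, \E_{x \in G} \log |C_S(x)| - \log |S| . $$
Observe that $f(G)=\log|G|-2\log\mu(G)$, and that $f(S)=\log|S|$ if $G$ acts trivially on $S$.
Among the normal sections which maximize $f$, choose $S$ of least order.
It suffices to prove that $G$ acts trivially on $S$.

Suppose not, and let $\overline{G} \neq 1$ be the image of $G$ in $\Aut(S)$.
Since $\overline{G}$ is nilpotent, there is $z \in G$ whose image is a non-trivial central element of $\overline{G}$.
Now $\overline{G}$ contains the inner automorphisms of $S$,
so $s$ and $s^z$ induce the same inner automorphism, for each $s \in S$.
Hence the map $s \mapsto s^{-1}s^z$ takes values in $Z(S)$, and therefore it is a homomorphism.
It commutes with the action of $G$, because $z$ is central in $\overline{G}$.
So its kernel $U=C_S(z)$ and its image $V$ are $G$-invariant.
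Thus $U$ and $S/V$ are normal sections, and
\begin{equation} \label{eqSize}
|U| \> = \> |S/V| \> = \> |S|/|V| \> < \> |S| .
\end{equation}

Fix $x \in G$, and let $D$ be the preimage in $S$ of $C_{S/V}(x)$.
As $z$ acts trivially on $S/V$, both $C_S(x)$ and $C_S(xz)$ are subgroups of $D$.
Their intersection is $C_S(x) \cap C_S(z)=C_U(x)$. The product formula gives
$$ |C_S(x)|\,|C_S(xz)| \> \leq \> |C_U(x)|\,|D| \> = \> |C_U(x)|\,|C_{S/V}(x)|\,|V| . $$
When $x$ runs over $G$, so does $xz$. Taking logarithms and averaging, we obtain
$$ 2\,\E_{x \in G} \log|C_S(x)| \> \leq \> \E_{x \in G} \log|C_U(x)| + \E_{x \in G} \log|C_{S/V}(x)| + \log|V| . $$
We double this inequality and subtract the identity $2\log|S| = \log|U|+\log|S/V|+2\log|V|$, which comes from (\ref{eqSize}).
The result is
$$ 2f(S) \> \leq \> f(U)+f(S/V) . $$
So $U$ and $S/V$ maximize $f$ too, against the choice of $S$.
\end{proof}

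A lower bound on $\cp(G)$ does not bound $\mu(G)$, as the dihedral groups show.
The remedy is to pass to a centralizer.
This is the analogue for groups of the step in \cite{Lampert} where one argument of a trilinear form is fixed.

\begin{lemma} \label{lemCent}
Every group $G$ has a subgroup $C$ such that $|G:C|\,\mu(C)^2 \leq \cp(G)^{-3}$.
\end{lemma}
\begin{proof}
Choose $(x,y)$ uniformly at random among the $\cp(G)|G|^2$ commuting pairs. Then
$$ \E\,|G:C_G(y)| \> = \> \sum_{g \in G} \frac{|C_G(g)|}{\cp(G)|G|^2}\,|G:C_G(g)| \> = \> \frac{1}{\cp(G)} . $$
By concavity of the logarithm we have $\E \log|G:C_G(y)| \leq -\log\cp(G)$, and by symmetry the same holds for $x$.
Conditionally on $y$, the element $x$ is uniform in $C_G(y)$, and its class in $C_G(y)$ is contained in its class in $G$.
Hence $\E\log\mu(C_G(y)) \leq \E\log|G:C_G(x)|$, and
$$ \E \big[ \log|G:C_G(y)| + 2\log\mu(C_G(y)) \big] \> \leq \> -3\log\cp(G) . $$
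So $C=C_G(y)$ works for at least one $y$.
\end{proof}

This is enough for nilpotent groups.

\begin{lemma} \label{lemNilp}
Every nilpotent group $G$ has a subgroup $H$ of class at most $2$ such that $|G:H|\,|H'| \leq \cp(G)^{-3}$.
\end{lemma}
\begin{proof}
Let $C$ be given by Lemma \ref{lemCent}. Applying Lemma \ref{lemCentral} to $C$, we get
$$ \ab(G) \> \geq \> \frac{|C|}{\mu(C)^2} \> = \> \frac{|G|}{|G:C|\,\mu(C)^2} \> \geq \> |G| \cp(G)^3 . $$
Now take $H$ as in Lemma \ref{lemSab}.
\end{proof}

To reach arbitrary groups we need Gallagher's inequality \cite{Gallagher}, which states that
\begin{equation} \label{eqGal}
\cp(G) \> \leq \> \cp(N)\cp(G/N) \qquad \text{for every } N \trianglelefteq G ,
\end{equation}
and two estimates of Guralnick and Robinson. We write $F(G)$ for the Fitting subgroup.

\begin{lemma}[Theorems 4 and 9 in \cite{GR}] \label{lemGR}
If $G$ is solvable, then $\cp(G)^2 \leq \cp(F(G))/|G:F(G)|$.
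If the solvable radical of $G$ is trivial, then $\cp(G)^2 \leq 1/|G|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thMain}]
Let $R$ be the solvable radical of $G$, and let $F:=F(G)=F(R)$.
From (\ref{eqGal}), and from Lemma \ref{lemGR} applied to $R$ and to $G/R$, we have
$$ \cp(G)^2 \> \leq \> \cp(R)^2\cp(G/R)^2 \> \leq \> \frac{\cp(F)}{|R:F|\,|G:R|} \> = \> \frac{\cp(F)}{|G:F|} . $$
Moreover $\cp(G) \leq \cp(F)$, again by (\ref{eqGal}). So for every $c \geq 1$,
\begin{equation} \label{eqFit}
|G:F|\cp(F)^{-c} \> \leq \> \cp(G)^{-2}\cp(F)^{-(c-1)} \> \leq \> \cp(G)^{-(c+1)} .
\end{equation}
Lemma \ref{lemNilp} provides $H \leqslant F$ of class at most $2$ with $|F:H|\,|H'| \leq \cp(F)^{-3}$,
and we conclude by (\ref{eqFit}) with $c=3$.
\end{proof}

We now justify the lower bound stated in the introduction.
If $N \trianglelefteq G$ and $H \leqslant G$, then $H/H'$ is an extension of an abelian quotient of $H \cap N$ by an abelian quotient of $HN/N$.
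So $\ab(G) \leq \ab(N)\ab(G/N)$.
For $G=(Q_8)^n$ this gives $\ab(G)=4^n$, while $\cp(G)=(5/8)^n$.
Therefore every subgroup $H$ satisfies
$$ |G:H|\,|H'| \> \geq \> 2^n \> = \> \cp(G)^{-\gamma} , \qquad \text{where } \gamma := 1/\log(8/5)=1.474\ldots $$
We know of no worse example.

\begin{question}
Does Theorem \ref{thMain} hold with the exponent $\gamma$ in place of $4$?
\end{question}

\section{Proof of Theorem \ref{thChar}}

Chermak and Delgado \cite{CD} showed that a group with an abelian subgroup of index $n$
has a characteristic abelian subgroup of index at most $n^2$.
We need a statement of this kind for class $2$.
To obtain it, we replace subgroups by real filtrations, among which convexity selects a canonical one.
This idea comes from Kempf's work in invariant theory \cite{Kempf},
and a similar relaxation of the slice rank is studied by Derksen \cite{Derksen}.

A {\bfseries filtration} of $G$ is a function $v \colon G \setminus \{1\} \to [0,2]$, extended by $v(1):=\infty$, such that
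$$ v(xy^{-1}) \geq \min\{v(x),v(y)\} \qquad \text{and} \qquad v([x,y]) \geq v(x)+v(y) $$
for all $x,y \in G$.
For $t \geq 0$ we have the subgroups $G_t:=\{x : v(x) \geq t\}$ and $G_{t+}:=\{x : v(x)>t\}$.
They satisfy $[G_s,G_t] \leqslant G_{s+t}$, and they are normal because $G_0=G$.
The number $m_v(t):=\log|G_t:G_{t+}|$ is zero for all but finitely many $t$, and for $i=1,2$ we define
$$ e_i(v) \> := \> \sum_t m_v(t)\,|t-1|^i
\> = \> \int_0^1 i(1-t)^{i-1}\log|G:G_t|\,dt + \int_1^2 i(t-1)^{i-1}\log|G_t|\,dt . $$
The filtrations form a closed subset of $[0,2]^{G \setminus \{1\}}$, which contains the zero function,
and the integrals show that $e_1$ and $e_2$ are continuous on it.
So there is a filtration which minimizes $e_1$ and, subject to this, minimizes $e_2$.
We call it {\bfseries optimal}, and we write $e(G)$ for the minimum of $e_1$.

\begin{lemma} \label{lemUnique}
Every group $G$ has exactly one optimal filtration.
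In particular, its terms $G_t$ and $G_{t+}$ are characteristic in $G$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be optimal, with terms $A_t$ and $B_t$ respectively. We construct a filtration halfway between them.
Let $T$ consist of $0$ and of the finite values of $u$ and $v$. For $(a,b) \in T^2$, set
$$ m(a,b) \> := \> \log \big| A_a \cap B_b : (A_{a+} \cap B_b)(A_a \cap B_{b+}) \big| \> \geq \> 0 . $$
By the product formula,
$$ m(a,b) \> = \> \log|A_a \cap B_b| - \log|A_{a+} \cap B_b| - \log|A_a \cap B_{b+}| + \log|A_{a+} \cap B_{b+}| . $$
Here $A_{a+}$ is the term indexed by the successor of $a$ in $T$, or is trivial if $a=\max T$, and likewise for $B_{b+}$.
So the following sum telescopes:
\begin{equation} \label{eqTel}
\sum_{a' \geq a,\ b' \geq b} m(a',b') \> = \> \log|A_a \cap B_b| .
\end{equation}
Since $A_0=B_0=G$, we deduce that $\sum_b m(a,b)=m_u(a)$, that $\sum_a m(a,b)=m_v(b)$, and that the sum of all $m(a,b)$ is $\log|G|$.

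Order $T^2$ componentwise. For an upward closed subset $\Lambda$, let $G(\Lambda)$ be the product of
the normal subgroups $A_a \cap B_b$ with $(a,b) \in \Lambda$. We claim that
\begin{equation} \label{eqUp}
\log|G(\Lambda)| \> = \> \sum_{(a,b) \in \Lambda} m(a,b) .
\end{equation}
List $T^2$ so that every initial segment is upward closed and $\Lambda$ is one of these segments,
and multiply the subgroups $A_a \cap B_b$ in this order.
When we reach $(a,b)$, the product already contains $(A_{a+} \cap B_b)(A_a \cap B_{b+})$,
so the logarithm of its order grows by at most $m(a,b)$.
The total growth is $\log|G|$, which is the sum of these upper bounds.
Hence equality holds at each step, and (\ref{eqUp}) follows.

For $t \geq 0$, let $W_t := G(\{(a,b) \in T^2 : a+b \geq 2t\})$. Then $W_0=G$, and $W_t=1$ for $t>2$. We have
$$ [A_a \cap B_b,\ A_{a'} \cap B_{b'}] \> \leqslant \> A_{a+a'} \cap B_{b+b'} , $$
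and the right side is either trivial or equal to $A_{a''} \cap B_{b''}$ for some $(a'',b'') \in T^2$ with $a'' \geq a+a'$ and $b'' \geq b+b'$.
Commutators distribute over products of normal subgroups, so $[W_s,W_t] \leqslant W_{s+t}$.
Thus $w(x):=\max\{t : x \in W_t\}$, for $x \neq 1$, defines a filtration with terms $W_t$.
By (\ref{eqUp}) it satisfies $m_w(t)=\sum_{a+b=2t} m(a,b)$. Consequently
$$ e_1(w) \> \leq \> \frac{e_1(u)+e_1(v)}{2}
\qquad \text{and} \qquad
e_2(w) \> = \> \frac{e_2(u)+e_2(v)}{2} - \frac{1}{4} \sum_{a,b} m(a,b)(a-b)^2 . $$
As $u$ and $v$ are optimal, we must have $m(a,b)=0$ whenever $a \neq b$.
Then (\ref{eqTel}) gives $|A_a|=|A_a \cap B_a|=|B_a|$ for every $a \in T$, and so $u=v$.
The last statement holds because $\Aut(G)$ permutes the optimal filtrations.
\end{proof}

\begin{lemma} \label{lemChar}
Let $H$ be a subnormal subgroup of $G$ which is nilpotent of class at most $2$.
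Then $G$ has a characteristic subgroup $K$ of class at most $2$ such that
$|G:K|\,|K'| \leq (|G:H|\,|H'|)^3$.
\end{lemma}
\begin{proof}
Since $H' \leqslant Z(H)$, the function which is $1$ on $H \setminus H'$ and $2$ on $H' \setminus \{1\}$ is a filtration of $H$.
Hence $e(H) \leq \log|H'|$.

Next, suppose that $L \trianglelefteq M$.
By Lemma \ref{lemUnique}, the terms of the optimal filtration of $L$ are normal in $M$.
So we obtain a filtration of $M$ by giving the value $0$ to the elements of $M \setminus L$,
and this proves that $e(M) \leq e(L)+\log|M:L|$.
Going up a subnormal series from $H$ to $G$, we find
$$ e(G) \> \leq \> \log|H'| + \log|G:H| . $$

Let $v$ be the optimal filtration of $G$, and let $K:=\{x : v(x)>2/3\}$, which is characteristic by Lemma \ref{lemUnique}.
We have $v>4/3$ on $K'$, and so $v>2$ on $[K',K]$. This means that $[K',K]=1$.
Finally, $|t-1| \geq 1/3$ when $t \leq 2/3$ or $t>4/3$, and therefore
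\[ \log|G:K| + \log|K'| \> \leq \> \sum_{t \leq 2/3} m_v(t) + \sum_{t>4/3} m_v(t) \> \leq \> 3\,e(G) . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thChar}]
Let $F:=F(G)$. Every subgroup of $F$ is subnormal in $F$.
So Lemmas \ref{lemNilp} and \ref{lemChar}, applied to $F$, give a characteristic subgroup $K$ of $F$
of class at most $2$ with $|F:K|\,|K'| \leq \cp(F)^{-9}$.
This subgroup is characteristic in $G$, and we conclude by (\ref{eqFit}) with $c=9$.
\end{proof}

\begin{remark}
Let us explain where the usual proof of Neumann's theorem falls short of a polynomial bound.
It passes to a subgroup $L$ whose conjugacy classes have size at most some $n=n(\varepsilon)$, bounds $|L'|$, and takes $H=C_L(L')$.
Guralnick and Mar\'oti \cite{GM} proved that $|L'| \leq n^{(7+\log n)/2}$,
but there are $2$-groups of class $2$ with $|L'|=n^{(1+\log n)/2}$.
So the bound on $|L'|$ cannot be made polynomial in $n$,
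and a second loss occurs when $|L:C_L(L')|$ is estimated by $|\Aut(L')|$.
Lemma \ref{lemCentral} avoids the first loss by giving up a little in the index, and Lemma \ref{lemSab} removes the second one entirely.
In particular, since $\cp(L) \geq 1/n$, every such group $L$ has a subgroup $H$ of class at most $2$ with $|L:H|\,|H'| \leq n^4$.
One cannot ask for $H$ to be abelian: extraspecial $2$-groups have $n=2$, and no abelian subgroups of bounded index.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan, T. Ziegler, \textit{On the Schmidt and analytic ranks for trilinear forms},
arXiv preprint (2021).

\bibitem{CD} A. Chermak, A. Delgado, \textit{A measuring argument for finite groups},
Proceedings of the American Mathematical Society \textbf{107} (1989), 907--914.

\bibitem{CM} A. Cohen, G. Moshkovitz, \textit{Structure vs.\ randomness for bilinear maps},
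Discrete Analysis (2022), Paper No.~12.

\bibitem{CHMN} J.P. Cossey, Z. Halasi, A. Mar\'oti, H.N. Nguyen, \textit{On a conjecture of Gluck},
Mathematische Zeitschrift \textbf{279} (2015), 1067--1080.

\bibitem{Derksen} H. Derksen, \textit{The $G$-stable rank for tensors and the cap set problem},
Algebra \& Number Theory \textbf{16} (2022), 1071--1097.

\bibitem{Eberhard} S. Eberhard, \textit{Commuting probabilities of finite groups},
Bulletin of the London Mathematical Society \textbf{47} (2015), 796--808.

\bibitem{Flanders} H. Flanders, \textit{On spaces of linear transformations with bounded rank},
Journal of the London Mathematical Society \textbf{37} (1962), 10--16.

\bibitem{Gallagher} P.X. Gallagher, \textit{The number of conjugacy classes in a finite group},
Mathematische Zeitschrift \textbf{118} (1970), 175--179.

\bibitem{Gluck} D. Gluck, \textit{The largest irreducible character degree of a finite group},
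Canadian Journal of Mathematics \textbf{37} (1985), 442--451.

\bibitem{GM} R.M. Guralnick, A. Mar\'oti, \textit{Average dimension of fixed point spaces with applications},
Advances in Mathematics \textbf{226} (2011), 298--308.

\bibitem{GR} R.M. Guralnick, G.R. Robinson, \textit{On the commuting probability in finite groups},
Journal of Algebra \textbf{300} (2006), 509--528.

\bibitem{Kempf} G.R. Kempf, \textit{Instability in invariant theory},
Annals of Mathematics \textbf{108} (1978), 299--316.

\bibitem{Lampert} A. Lampert, \textit{Slice rank and analytic rank for trilinear forms},
arXiv preprint (2024).

\bibitem{LNW} C.R. Leedham-Green, P.M. Neumann, J. Wiegold, \textit{The breadth and the class of a finite $p$-group},
Journal of the London Mathematical Society (2) \textbf{1} (1969), 409--420.

\bibitem{Neumann} P.M. Neumann, \textit{Two combinatorial problems in group theory},
Bulletin of the London Mathematical Society \textbf{21} (1989), 456--458.

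\bibitem{Sabatini} L. Sabatini, \textit{Nilpotent subgroups of class $2$ in finite groups},
Proceedings of the American Mathematical Society \textbf{150} (2022), 3241--3244.

\bibitem{Thompson} J.G. Thompson, \textit{A replacement theorem for $p$-groups and a conjecture},
Journal of Algebra \textbf{13} (1969), 149--151.

\end{thebibliography}

\end{document}
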